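\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vspan}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}

\title[Geodesic orbit metrics on real flag manifolds]{Geodesic orbit metrics on real flag manifolds via plane rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Grajales, Grama and Negreiros, of the geodesic orbit (g.o.) metrics on real flag manifolds $K/K_\Theta$ of classical type. An invariant metric is g.o. exactly when its dual is the restriction of an $\Ad(K)$-invariant quadratic form. The proof uses sign changes and plane rotations, and does not require the irreducible summands of the isotropy representation. It also corrects one case of type $D_l$.
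\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The simplest geodesics of a homogeneous Riemannian manifold are those traced out by one-parameter subgroups. Spaces in which all geodesics are of this kind are called \emph{g.o. spaces}, and their systematic study began with Kowalski and Vanhecke \cite{KV}. A basic problem is to find all the g.o. metrics on a given homogeneous space. For \emph{complex} flag manifolds it was solved by Alekseevsky and Arvanitoyeorgos \cite{AA}.

For the \emph{real} flag manifolds $K/K_\Theta$ of the split classical Lie algebras it was solved by Grajales, Grama and Negreiros \cite{GGN}, in types $A_l$ $(l\geq1)$, $B_l$ $(l\geq5)$, $C_l$ $(l\geq3)$ and $D_l$ $(l\geq5)$. The difficulty is that isotropy summands may be equivalent. Their proof starts from the list of irreducible summands obtained by Patr\~ao and San Martin \cite{PSM}, parametrizes the invariant metrics, and then checks the criteria of Souris \cite{So} by computing brackets in each case. Type $G_2$ is treated in \cite{GRS}. The result for $A_l$ was extended to other quotients of $SO(n)$ in \cite{ASS}, and Chen, Chen, Yan and Zhu \cite{CCYZ} have recently classified the g.o. metrics on all homogeneous spaces of compact simple groups. In types $A_3$, $B_l$, $C_l$ and $D_l$, however, the group $K$ is not simple.

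In this paper we prove the whole classification of \cite{GGN} in the following form: \emph{an invariant metric is g.o. if and only if its dual quadratic form extends to an $\Ad(K)$-invariant form on the Lie algebra of $K$.} That such metrics are g.o. is a classical fact, going back to Kostant \cite{Ko}, and takes two lines. For the converse we use that the dual form of a g.o. metric is constant along curves in an adjoint orbit which stay orthogonal to the isotropy algebra. This principle is due to T\'oth \cite[Lemma 3.9]{To}, and a global version of it is a basic tool in \cite[Lemma 3.1]{CCYZ}. We need only its simplest case, which we prove. Our contribution is to observe that on a real flag manifold the curves given by plane rotations already determine the metric. The irreducible summands, the description of all invariant metrics and the bracket computations then become unnecessary, and $A_3$ and $C_4$ need no separate argument. We also find that for the flags of $D_l$ with $\alpha_{l-1},\alpha_l\in\Theta$ the g.o. metrics depend on two parameters, one more than in \cite{GGN}.

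Section 2 fixes the notation. In Section 3 we write down the tangent spaces and prove the only property of invariant metrics that we need. In Section 4 we prove the classification and translate it into the parameters of \cite{GGN}.

\section{Preliminaries: Flags of Split Real Forms}

Let $\g=\kk\oplus\mathfrak{s}$ be a Cartan decomposition of a split real simple Lie algebra, $\mathfrak{a}\subset\mathfrak{s}$ a maximal abelian subspace and $\Sigma=\{\alpha_1,\dots,\alpha_l\}$ a system of simple roots. Let $K$ be the subgroup with Lie algebra $\kk$ of a connected matrix group with Lie algebra $\g$. Given $\Theta\subsetneq\Sigma$, choose $H\in\mathfrak{a}$ such that $\alpha(H)=0$ for $\alpha\in\Theta$ and $\alpha(H)>0$ for $\alpha\in\Sigma\setminus\Theta$. The \emph{real flag manifold} of $\Theta$ is
\[
\F_\Theta=K/K_\Theta\cong\Ad(K)H,
\]
where $K_\Theta$ is the centralizer of $H$ in $K$. It depends only on $\g$ and $\Theta$.

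Below, $K$ is an orthogonal group, a unitary group or a product of two orthogonal groups. We give $\kk$ the $\Ad(K)$-invariant inner product $(X,Y)=-\frac12\operatorname{Re}\tr(XY)$, summed over the factors. The tangent space at $o=eK_\Theta$ is identified with the orthogonal complement $\m$ of $\kk_\Theta=\{X\in\kk:[X,H]=0\}$.

A $K$-invariant metric is given on $\m$ by $g(X,Y)=(AX,Y)$, where the \emph{metric operator} $A$ is symmetric, positive and commutes with $\Ad(K_\Theta)$. We identify $g$ with $A$, and work with the \emph{dual form}
\[
q(X,Y)=(A^{-1}X,Y),\qquad q(Y)=q(Y,Y),\qquad X,Y\in\m,
\]
which is also $\Ad(K_\Theta)$-invariant.

\section{Invariant Metrics on the Classical Flags}

We use the standard matrix models, in which $H$ is diagonal with entries $h_1\geq h_2\geq\cdots$. We write $E_{ij}$ for the matrix units and $e_{ij}=E_{ij}-E_{ji}$. Since $\mathfrak{sl}(4,\R)\cong\mathfrak{so}(3,3)$, we treat $A_3$ as $D_3$.

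\subsection{Flags of $A_l$, $l\neq3$}
Here $\g=\mathfrak{sl}(l+1,\R)$, and $K=SO(l+1)$ acts by conjugation on the traceless symmetric matrices. The equations of $\kk_\Theta$ are $(h_i-h_j)x_{ij}=0$, so
\begin{equation}\label{mA}
\m=\vspan\{e_{ij}:h_i>h_j\}.
\end{equation}

\subsection{Flags of $B_l$ and $D_l$, $l\geq5$, and of $D_3$}\label{BD}
Here $\g=\mathfrak{so}(n,l)$, with $n=l+1$ for $B_l$ and $n=l$ for $D_l$. The space $\mathfrak{s}$ consists of the real $n\times l$ matrices $P$, on which $(k_+,k_-)\in K=SO(n)\times SO(l)$ acts by $P\mapsto k_+Pk_-^T$. Write $\kk=\kk_+\oplus\kk_-$ accordingly, let $e^\pm_{ij}$ be the matrix $e_{ij}$ in $\kk_\pm$, and put
\[
u_{ij}=e^+_{ij}-e^-_{ij},\qquad i,j\leq l.
\]
For $B_l$ we have $h_l\geq0$, and we set $h_{l+1}=0$. For $D_l$ we have $h_{l-1}\geq|h_l|$, and we may assume $h_l\geq0$: conjugation by $(I,\diag(1,\dots,1,-1))$ changes the sign of $h_l$ and preserves $K$, $\kk_\pm$ and $(\cdot,\cdot)$.

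The algebra $\kk_\Theta$ is given by $X^+H=HX^-$, that is, by
\[
h_jx^+_{ij}=h_ix^-_{ij},\qquad h_ix^+_{ij}=h_jx^-_{ij}\qquad(i<j\leq l),
\]
together with $h_ix^+_{i,l+1}=0$ for $B_l$. These equations say that $x^\pm_{ij}=0$ when $h_i>h_j$, and $x^+_{ij}=x^-_{ij}$ when $h_i=h_j>0$. Hence $\m$ is the orthogonal sum of
\begin{equation}\label{mBD}
\begin{aligned}
\m_\pm&=\m\cap\kk_\pm=\vspan\{e^\pm_{ij}:h_i>h_j\},\\
\m_0&=\vspan\{u_{ij}:i<j,\ h_i=h_j>0\}.
\end{aligned}
\end{equation}

\subsection{Flags of $C_l$, $l\geq2$}
Here $\g=\mathfrak{sp}(l,\R)$, and $K=U(l)$ acts on the complex symmetric matrices by $P\mapsto kPk^T$. We have $h_l\geq0$; let $d\geq1$ be the number of positive $h_i$. The equations of $\kk_\Theta$ are $h_jx_{ij}=h_i\bar x_{ij}$. In this type we put $u_{ij}=\ii(E_{ij}+E_{ji})$. Separating real and imaginary parts gives
\begin{equation}\label{mC}
\m=\dd\oplus\vspan\{e_{ij}:h_i>h_j\}\oplus\vspan\{u_{ij}:i<j,\ h_i>0\},
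\end{equation}
where $\dd=\vspan\{\ii E_{ii}:i\leq d\}$.

\subsection{Sign changes}
For $i<j$, let $\m_{ij}$ be the space of elements of $\m$ whose entries, in every factor of $\kk$, vanish outside the positions $(i,j)$ and $(j,i)$. Put $\dd=0$ in types $A$, $B$ and $D$. The following is an elementary instance of the use of the centralizer of $\mathfrak{a}$ in \cite{PSM}.

\begin{prop}\label{signs}
In each of the models above, and for every invariant metric, the decomposition $\m=\dd\oplus\bigoplus_{i<j}\m_{ij}$ is $q$-orthogonal.
\end{prop}

\begin{proof}
Let $N=l+1$ in type $A$ and $N=l$ otherwise. Take signs $\varepsilon_1,\dots,\varepsilon_N$, arbitrary in type $C$ and with product $1$ in the other types; in type $B$ put $\varepsilon_{l+1}=1$. The matrix $\diag(\varepsilon_i)$, placed in every factor of $K$, belongs to $K_\Theta$. It acts trivially on $\dd$ and by $\varepsilon_i\varepsilon_j$ on $\m_{ij}$. So, if $X$ and $Y$ lie in two different nonzero summands, then
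\[
q(X,Y)=\Big(\prod_{i\in T}\varepsilon_i\Big)q(X,Y),
\]
where $T\subseteq\{1,\dots,N\}$ depends only on the summands and $1\leq|T|\leq4$. In type $C$ we can make this product $-1$. In the other types we can do so provided $|T|<N$. This holds in type $B$ because $N\geq5$. It holds in types $A$ and $D$ because there $|T|\in\{2,4\}$ and $N\neq4$, while for $N=2$ there is only one summand.
\end{proof}

\section{Geodesic Orbit Metrics}

\begin{dfn}
An invariant metric on $\F_\Theta$ is a \emph{g.o. metric} if each geodesic issuing from $o$ has the form $t\mapsto\exp(tV)o$ with $V\in\kk$.
\end{dfn}

\begin{thm}\label{main}
Let $\F_\Theta$ be a flag of $A_l$ $(l\geq1)$, $B_l$ $(l\geq5)$, $C_l$ $(l\geq2)$ or $D_l$ $(l\geq5)$. An invariant metric on $\F_\Theta$ is g.o. if and only if its dual form $q$ is the restriction to $\m$ of an $\Ad(K)$-invariant quadratic form on $\kk$, not necessarily definite. These metrics are listed in Propositions \ref{goA}, \ref{goBD} and \ref{goC}.
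\end{thm}

We start with three known facts, valid on every homogeneous space of a compact group. Item $a)$ is the geodesic lemma of \cite{KV} in dual form (see \cite{To,Jo}); for $b)$ and $c)$ see the references in the Introduction.

\begin{prop}\label{general}
Let $A$ be an invariant metric.

$a)$ $A$ is g.o. if and only if for each $Y\in\m$ there is $Z\in\kk_\Theta$ such that $[A^{-1}Y+Z,Y]=0$.

$b)$ If $q$ is the restriction of an $\Ad(K)$-invariant quadratic form on $\kk$, then $A$ is g.o.

$c)$ If $A$ is g.o., then $q$ is constant along every curve $Y(t)=\Ad(\exp tW)Y_0$, $W\in\kk$, which is contained in $\m$.
\end{prop}

\begin{proof}
$a)$ The orbits with initial velocity $A^{-1}Y$ are those generated by the vectors $V=A^{-1}Y+Z$, $Z\in\kk_\Theta$. For $W\in\kk$, the Killing fields $V^*$, $W^*$ satisfy
\[
g(\nabla_{V^*}V^*,W^*)=-g(\nabla_{W^*}V^*,V^*)=g([V^*,W^*],V^*).
\]
At $o$ the right side equals $-([V,W],Y)=(W,[V,Y])$. So the acceleration of $\exp(tV)o$ vanishes at $t=0$, and hence for all $t$, exactly when $[V,Y]=0$.

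$b)$ Write the invariant form as $(SY,Y)$, with $S$ symmetric and commuting with $\ad(\kk)$. For $Y\in\m$ we have $SY=A^{-1}Y+Z$ with $Z\in\kk_\Theta$, and $[Y,SY]=S[Y,Y]=0$.

$c)$ Fix $t$ and choose $Z$ for $Y=Y(t)$ as in $a)$. The vector $Y'=[W,Y]$ lies in $\m$, so it is orthogonal to $Z$. Therefore
\[
\tfrac12\tfrac{d}{dt}q(Y)=(A^{-1}Y+Z,[W,Y])=([Y,A^{-1}Y+Z],W)=0.\qedhere
\]
\end{proof}

\begin{cor}\label{rot}
Let $A$ be a g.o. metric, and let $(f_{ij})_{i\neq j}$ be one of the families $(e_{ij})$, $(e^+_{ij})$, $(e^-_{ij})$, $(u_{ij})$ of Section 3. Then $q$ takes the same value on all the $f_{ij}$ which belong to $\m$.
\end{cor}

\begin{proof}
Let $i,j,p$ be distinct. Conjugation by the rotation through the angle $t$ in the $(j,p)$-plane, performed in each factor where the family is nonzero, gives
\begin{equation}\label{givens}
f_{ij}\longmapsto\cos t\,f_{ij}+\sin t\,f_{ip}.
\end{equation}
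Since $f_{ji}=\pm f_{ij}$, Proposition \ref{general} $c)$ shows that $q$ agrees on any two members of the family which lie in $\m$ and share an index. By \eqref{mA}--\eqref{mC}, for $i<j$ the condition $f_{ij}\in\m$ reads $h_i>0$ for the family $(u_{ij})$, and $h_i>h_j$ for the others. As $h_1\geq h_i$, it implies $f_{1j}\in\m$. So $q(f_{ij})=q(f_{1j})$, and all the $f_{1j}$ share the index $1$.
\end{proof}

In each type we now show that a g.o. metric has a certain explicit form, and that for metrics of this form $q$ extends to an $\Ad(K)$-invariant form. By Proposition \ref{general} $b)$, this proves both the next three propositions and Theorem \ref{main}. The remarks only compare the results with \cite{GGN}, and are not used in the proofs.

\subsection{Flags of $A_l$, $l\neq3$}

\begin{prop}[{\cite[Proposition 4.5]{GGN}}]\label{goA}
An invariant metric $A$ is g.o. if and only if it is a multiple of the identity.
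\end{prop}

\begin{proof}
Let $A$ be g.o. In the orthonormal basis \eqref{mA}, the matrix of $q$ is diagonal by Proposition \ref{signs}, with equal diagonal entries by Corollary \ref{rot}. So $A$ is scalar. If $A$ is scalar, then $q$ extends to a multiple of $(\cdot,\cdot)$.
\end{proof}

\subsection{Flags of $B_l$ and $D_l$, $l\geq5$, and of $A_3=D_3$}

\begin{prop}\label{goBD}
An invariant metric $A$ is g.o. if and only if it acts on $\m_+$, $\m_-$, $\m_0$ by scalars $\mu$, $\rho$, $\gamma$ which, when all three spaces are nonzero, satisfy
\begin{equation}\label{harm}
\frac2\gamma=\frac1\mu+\frac1\rho.
\end{equation}
\end{prop}

\begin{proof}
Let $A$ be g.o., and let $i,j\leq l$ with $h_i\neq h_j$. Choose a third index $p\leq l$. Interchanging $i$ and $j$ if necessary, we may assume $h_p\neq h_i$. The rotation \eqref{givens}, performed in the first factor only, moves $e^+_{ij}+e^-_{ij}$ along the curve
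\[
\cos t\,e^+_{ij}+\sin t\,e^+_{ip}+e^-_{ij}\in\m.
\]
By Proposition \ref{general} $c)$, $q$ has the same value at $t=0$ and $t=\pi$, so $q(e^+_{ij},e^-_{ij})=0$. Together with Proposition \ref{signs}, this shows that $q$ is diagonal in the orthogonal basis \eqref{mBD}. By Corollary \ref{rot}, $A$ acts on $\m_+$, $\m_-$, $\m_0$ by scalars $\mu$, $\rho$, $\gamma$. For $i<j\leq l$ we obtain
\[
q(u_{ij})=\frac1\mu+\frac1\rho\ \text{ if }h_i>h_j,\qquad q(u_{ij})=\frac2\gamma\ \text{ if }h_i=h_j>0.
\]
If the three spaces are nonzero, both cases occur and Corollary \ref{rot} gives \eqref{harm}.

On the other hand, consider the invariant form $s_+(Y^+,Y^+)+s_-(Y^-,Y^-)$ on $\kk_+\oplus\kk_-$, with $s_\pm\in\R$. The operator of its restriction to $\m$ acts on $\m_+$, $\m_-$, $\m_0$ by $s_+$, $s_-$, $\frac12(s_++s_-)$. Any two of these numbers can be prescribed, and the relation among the three is \eqref{harm}. So $A^{-1}$ arises in this way for every $A$ in the statement.
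\end{proof}

\textbf{Remark 1.} The basis used in \cite{GGN} consists of $w_{ij}=e^+_{ij}+e^-_{ij}$, $u_{ij}$ and, for $B_l$, $v_i=\sqrt2\,e^+_{i,l+1}$. Put $\mu=\lambda+b$ and $\rho=\lambda-b$. Then $Av_i=\mu v_i$ for $h_i>0$, and
\[
Aw_{ij}=\lambda w_{ij}+b\,u_{ij},\qquad Au_{ij}=b\,w_{ij}+\lambda u_{ij}\qquad(h_i\neq h_j),
\]
while \eqref{harm} becomes $\gamma=(\lambda^2-b^2)/\lambda$. These are the conditions of \cite[Propositions 4.7 and 4.9 $a)$]{GGN}. The conjugation in Section \ref{BD} interchanges $w_{lj}$ and $u_{lj}$, and gives \cite[Proposition 4.9 $c)$]{GGN}.

\textbf{Remark 2.} For $D_l$ with $\alpha_{l-1},\alpha_l\in\Theta$, only scalar operators $A$ appear in \cite[Proposition 4.9 $b)$]{GGN}. The reason is that the modules $M_{rn}$ of \cite[Proposition 3.12]{GGN} are taken to be irreducible, whereas each is the sum of its nonzero intersections with $\kk_+$ and $\kk_-$. For the metrics considered there, which are scalar on $M_{rn}$, Proposition \ref{goBD} gives $\mu=\rho$, and we recover that $A$ is scalar. In general $\mu$ and $\rho$ are independent. For instance, $\Theta=\Sigma\setminus\{\alpha_1\}$ gives $(S^{l-1}\times S^{l-1})/\pm1$, on which the product of round metrics of any two radii is g.o.

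\textbf{Remark 3.} In the model $\kk=\mathfrak{so}(4)$ of $A_3$, the ideals $\kk_\pm$ are the eigenspaces of the Hodge star, given by $*e_{21}=e_{43}$, $*e_{31}=-e_{42}$, $*e_{32}=e_{41}$. Thus $A=\lambda I+b\,{*}$ on $\m_+\oplus\m_-=\m\cap{*\m}$. For $\Theta=\emptyset$ or $\{\alpha_1,\alpha_3\}$ we have $\m_0=0$, and there is no further condition. For $\Theta=\{\alpha_1,\alpha_2\}$ or $\{\alpha_2,\alpha_3\}$ we have $\m=\m_0$, and $A$ is scalar. For $\Theta=\{\alpha_i\}$ the space $\m_0$ is the line $*\kk_\Theta$, and \eqref{harm} reads $b^2=\lambda(\lambda-\gamma)$. This is the list for $A_3$ in \cite[Propositions 4.5 and 4.6]{GGN}, with the value $b=0$ included.

\subsection{Flags of $C_l$, $l\geq2$}
Let $J=\ii(E_{11}+\dots+E_{dd})\in\m$.

\begin{prop}\label{goC}
An invariant metric $A$ is g.o. if and only if it acts by a scalar on $\R J$ and by a scalar on the orthogonal complement of $J$ in $\m$.
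\end{prop}

\begin{proof}
Let $A$ be g.o. By Corollary \ref{rot}, $q$ has a single value $s$ on the $u_{ij}$ which lie in $\m$. If $h_i>h_j$, conjugation by $\exp(t\ii E_{ii})$ moves $e_{ij}$ along the unit circle $\cos t\,e_{ij}+\sin t\,u_{ij}$ of $\m_{ij}$, so $q=s$ on this circle by Proposition \ref{general} $c)$. Hence $q_0(Y)=q(Y)-s(Y,Y)$ vanishes on every $\m_{ij}$. By Proposition \ref{signs}, $q_0(Y)$ depends only on the diagonal of $Y$.

Let $y_1,\dots,y_d\geq0$ have sum $1$, and let $x=(\sqrt{y_1},\dots,\sqrt{y_d},0,\dots,0)^T$. Rotating the first basis vector to $x$ inside $\R^d$ moves $\ii E_{11}$ to $\ii\,xx^T$ through imaginary symmetric matrices supported in the upper left $d\times d$ block, and all of these lie in $\m$. Both $q(Y)$ and $(Y,Y)$ are constant along this curve, so
\[
q_0\Big(\ii\sum_{i\leq d}y_iE_{ii}\Big)=q_0(\ii\,xx^T)=q_0(\ii E_{11})=:c.
\]
By homogeneity, the quadratic forms $q_0(Y)$ and $c\,|\tr Y|^2$ agree on the positive orthant of $\dd$, hence on $\dd$, and hence on $\m$. Thus
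\begin{equation}\label{qC}
q(Y)=s(Y,Y)+c\,|\tr Y|^2.
\end{equation}
Since $|\tr Y|^2=4(Y,J)^2$ on $\m$, the metrics satisfying \eqref{qC} for some $s$ and $c$ are exactly those in the statement. Finally, the right side of \eqref{qC} is an invariant form on $\mathfrak{u}(l)$.
\end{proof}

\textbf{Remark 4.} Write $AY=\mu Y+2\nu(Y,J)J$, and let $l_1,l_2,\dots$ be the multiplicities of the distinct positive values of the $h_i$. Split $J=J_1+J_2+\cdots$ into the corresponding blocks. On the span of the vectors $J_m/\sqrt{l_m}$, the matrix of $A$ has diagonal entries $\mu^{(0)}_m=\mu+\nu l_m$ and off-diagonal entries $a_{mn}=\nu\sqrt{l_ml_n}$, and $A=\mu I$ on the orthogonal complement. Eliminating $\nu$ gives the relations of \cite[Proposition 4.8]{GGN}.

\end{document}
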